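\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bQ}{\underline{Q}_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exact generic symmetric subrank and border subrank]{Exact values of the generic symmetric subrank and symmetric border subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biaggi, Draisma, de Nooij and van Santen found the asymptotics of the symmetric subrank of a general form of degree $d$ in $n$ variables, and the order of growth of its symmetric border subrank. We compute both numbers exactly, for all $n$ and all $d\geq 3$, whenever the characteristic does not divide $d(d-1)$. In the other characteristics that they consider, we obtain the first number exactly and the second up to a bounded error. The ratio of border subrank to subrank tends to an explicit constant larger than $1$. For instance, a general complex cubic in nine variables has symmetric subrank $5$ and symmetric border subrank $6$.
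\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix an algebraically closed field $K$ and a positive integer $d$. Write $d=d'q$, where $q$ is a power of the characteristic exponent of $K$ and $d'$ is nonzero in $K$. We work under the same standing assumption as \cite{BDNS}, namely
\begin{equation}\label{star}
d'\geq 3. \tag{*}
\end{equation}
In characteristic zero this just says $d\geq3$. Symmetric tensors are viewed as forms, which have degree $d$ unless stated otherwise. We write $[k]=\{1,\dots,k\}$ and $[i,j]=\{i,\dots,j\}$, and we put
\[
B(k):=\binom{k+d-1}{d},\qquad b(k):=\binom{k+d-2}{d-1}.
\]
Thus $B(k)$ counts the monomials of degree $d$ in $k$ variables, and $b(k)$ counts those divisible by a given variable.

\subsection{Symmetric subrank and symmetric border subrank}

\begin{definition}
Let $f$ be a form on $K^n$ and let $I_r:=x_1^d+\dots+x_r^d$ be the \emph{unit tensor}. The \emph{symmetric subrank} $Q_s(f)$ is the largest $r$ such that $I_r$ lies in the set $\{f\circ\varphi\mid\varphi\in\Hom(K^r,K^n)\}$. The \emph{symmetric border subrank} $\bQ(f)$ is the largest $r$ such that $I_r$ lies in the closure of this set.
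\end{definition}

The first notion is due to Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ}. Both invariants are constant on a dense open set of forms \cite[Propositions 3.2 and 4.1]{BDNS}. We denote these generic values by $Q_s(n)$ and $\bQ(n)$.

\subsection{Generic symmetric subrank}

For ordinary tensors, the growth of the generic subrank was found by Derksen, Makam and Zuiddam \cite{DMZ}, and its exact value by Pielasa, \v{S}afr\'anek and Shatsila \cite{PSS}. For forms, Biaggi, Draisma, de Nooij and van Santen \cite[\S3]{BDNS} show that $B(r)\le nr$ is necessary for $Q_s(n)\geq r$, and that $B(r)\le(n-r)r$ is sufficient. They deduce $Q_s(n)\sim(d!\,n)^{1/(d-1)}$ \cite[Theorem 1.2]{BDNS}, and ask whether the upper bound is exact for cubics \cite[Remark 3.7]{BDNS}. It is exact in every degree, with one exception.

\begin{thm}\label{thm:A}
Assume \eqref{star}. For all $n\geq1$ we have
\[
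Q_s(n)=\max\{r\mid B(r)\le nr\},
\]
except that $Q_s(7)$ is $4$ rather than $5$ when $d=3$ and $\operatorname{char}K=2$.
\end{thm}

\subsection{Generic symmetric border subrank}

Much less was known about $\bQ(n)$. Adapting the work of Biaggi, Chang, Draisma and Rupniewski \cite{BCDR} on ordinary tensors, \cite[Theorem 1.5 and \S4]{BDNS} gives
\[
Q_s(n)\le\bQ(n)\le2\,(4\,d!\,n)^{1/(d-1)}
\]
and leaves the leading constant open. Our main result is an exact formula. For integers $j,t\geq0$ put
\[
\delta(j):=\max\{0,\,b(j)-2j\},\qquad \eps(t):=\delta(t-1)+\delta(t-3)+\delta(t-5)+\cdots,
\]
where the sum runs over positive arguments.

\begin{thm}\label{thm:B}
Let $d\geq3$ and assume that $d(d-1)\neq0$ in $K$. For all $n,r\geq1$ we have $\bQ(n)\geq r$ if and only if
\begin{equation}\label{eq:main}
(n-a)(r-a)\ \geq\ B(r-a)-\eps(r-2a)\qquad\text{for all integers }0\le a\le r/2 .
\end{equation}
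\end{thm}

We do not prove an exact formula when the characteristic divides $d(d-1)$. Up to a bounded error, however, the answer does not depend on the characteristic.

\begin{thm}\label{thm:C}
Assume \eqref{star}. For fixed $d$ and $n\to\infty$ we have
\[
\bQ(n)=\Big(\frac{d!\,n}{\gamma_d}\Big)^{1/(d-1)}+O(1),\qquad\text{where}\quad
\gamma_d:=\max_{1/2\le\kappa\le1}\frac{\kappa^d-\frac12(2\kappa-1)^d}{\kappa}.
\]
\end{thm}

\subsection{Comparing the two generic values}

For ordinary tensors of order three, the generic border subrank eventually exceeds the generic subrank \cite[Theorem 4]{BCDR}. The corresponding question for forms is left open in \cite[\S5]{BDNS}. Since $\gamma_d<1$, our theorems answer it: the ratio $\bQ(n)/Q_s(n)$ tends to $\gamma_d^{-1/(d-1)}>1$.

For cubics $\gamma_3\approx0.5256$, so that $\bQ(n)\approx3.379\sqrt n$, while $Q_s(n)\approx2.449\sqrt n$. The first thresholds for complex cubics are as follows.
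\[
\begin{array}{c|ccccccccc}
r&4&5&6&7&8&9&10&11&12\\\hline
\text{least $n$ with }Q_s(n)\geq r&5&7&10&12&15&19&22&26&31\\
\text{least $n$ with }\bQ(n)\geq r&5&7&9&11&13&15&18&20&23
\end{array}
\]
Likewise, a general complex quartic in eight variables has $Q_s=3$ and $\bQ=4$. A quintic with $Q_s<\bQ$ appears in \cite[Example 5.3]{BDNS}, but no cubic or quartic was found there.

Section \ref{sec:unit} collects facts about the unit tensor, and Section \ref{sec:subrank} proves Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:border}, using a combinatorial statement established in Section \ref{sec:comb}. Theorem \ref{thm:C} is proved in Section \ref{sec:asymp}.

\section{Weights and the unit tensor}\label{sec:unit}

Let $R=K[x_1,\dots,x_r]$. We call $h\in R_d$ \emph{diagonal} if $h=\ell_1^d+\dots+\ell_r^d$ for a basis $\ell_1,\dots,\ell_r$ of $R_1$.

A \emph{weight vector} is a sequence of integers $w_1\le\dots\le w_r$. It assigns the weight $w_i$ to the variable $x_i$ and to the standard basis vector $e_i$. The weight $\wt\mu$ of a monomial $\mu$ is the sum of the weights of its factors. We write $\min\mu$ and $\max\mu$ for the least and the largest index occurring in $\mu$, and we say that $\mu$ is \emph{supported on} $J\subseteq[r]$ if all its indices lie in $J$. Put $\bi:=r+1-i$. The \emph{mirror} $\bar\mu$ of $\mu$ arises by replacing each $x_i$ by $x_\bi$.

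In this section $h$ is a diagonal form whose monomials all have weight $\le0$, and $s$ is the number of positive $w_i$.

\begin{lem}\label{lem:weights}
We have $w_i+(d'-1)w_\bi\le0$ for all $i$. In particular, $w_1,\dots,w_s$ are negative and $2s\le r$.
\end{lem}

\begin{proof}
We have $h=(h')^q$ with $h'=\sum_j\ell_j^{d'}$, and the monomials of $h'$ also have weight $\le0$. Suppose that the inequality fails for $i$. Then $\partial_jh'$ vanishes on $L=\langle e_\bi,\dots,e_r\rangle$ for all $j\geq i$. As $\dim L=i$, the other $i-1$ partial derivatives have a common nonzero root in $L$. This is impossible, since the partial derivatives span the same space as the $\ell_j^{d'-1}$.
\end{proof}

\begin{definition}
A form has \emph{type $t$} if it can be written as
\[
G(u_1,\dots,u_y)+v_1^d+\dots+v_N^d\qquad\text{with }2y+N\le t,
\]
where $G$ is any form and the $u_i,v_i$ are linear forms.
\end{definition}

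\begin{lem}\label{lem:type}
\begin{enumerate}
\item The forms of type $t$ in $z$ variables make up a constructible set of dimension at most $zt+\eps(t)$.
\item If $t\geq2$ and $z\geq1$, then each of them has type $t-2$ on some hyperplane.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take the $u_i$ linearly independent, so $y\le z$. For fixed $y$ the dimension is at most
\[
y(z-y)+B(y)+(t-2y)z\le zt+B(y)-y(y+1)=zt+\sum_{j=1}^y\big(b(j)-2j\big).
\]
The sequence $b(j)-2j$ is convex and vanishes at $0$, so $\delta$ is nondecreasing. Since $t\geq2y$, the last sum is at most $\eps(t)$.

(2) If $y\geq1$, take a hyperplane on which $u_1$ vanishes. If $N\geq2$, take one on which $v_1^d+v_2^d$ vanishes. Otherwise, take one on which the whole form vanishes.
\end{proof}

\begin{lem}\label{lem:zero}
Assume that $d(d-1)\neq0$ in $K$. Let $U_0$ be the span of the $e_i$ of weight zero. Then $h|_{U_0}$ has type $r-2s$.
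\end{lem}

\begin{proof}
Let $U_+$ be the span of the $e_i$ of positive weight, and restrict all forms to $U=U_0\oplus U_+$. There $h$ is invariant under translation by $U_+$. Hence so is $h_S=\sum_{i\in S}\ell_i^d$, where $S=\{i\mid\ell_i|_{U_+}\neq0\}$.

Choose $v\in U_+$ with $\ell_i(v)\neq0$ for all $i\in S$. The second derivatives of $h_S$ at $v$ equal those at $0$, which vanish. Thus
\[
\sum_{i\in S}\ell_i(v)^{d-2}\ell_i(x)\ell_i(x')=0\qquad\text{for all }x,x'\in U.
\]
So the image of $(\ell_i)_{i\in S}\colon U\to K^S$ is totally isotropic for a nondegenerate bilinear form, and has dimension at most $|S|/2$. This map is injective on $U_+$. Therefore $h_S$ is a form in $y\le|S|/2-s$ linear forms, and $h-h_S$ is a sum of $r-|S|$ powers.
\end{proof}

\section{Generic symmetric subrank}\label{sec:subrank}

\subsection{An upper bound on $Q_s(n)$}

We use the following standard dimension count.

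\begin{lem}\label{lem:count}
Let $Z$ be a $\GL_k$-stable constructible set of forms in $k$ variables. Suppose that a general form on $K^n$ restricts to an element of $Z$ on some $k$-dimensional subspace. Then $B(k)-\dim Z\le k(n-k)$.
\end{lem}

\begin{proof}
The pairs $(f,U)$ with $f|_U\in Z$ form a set of dimension $k(n-k)+B(n)-B(k)+\dim Z$. It dominates the space of all $f$, which has dimension $B(n)$.
\end{proof}

The form $I_r$ is not invariant under translation along any line \cite[Proposition 2.1(1)]{BDNS}, so $f\circ\varphi=I_r$ forces $\varphi$ to be injective. Taking for $Z$ the set of diagonal forms, we recover the bound of \cite[\S3.1]{BDNS}: if $Q_s(n)\geq r$, then $B(r)\le nr$.

\subsection{A lower bound on $Q_s(n)$}

From now on $m:=n-r$. Let $E$ be a set of monomials in $R_d$. We say that $F_1,\dots,F_m\in R_{d-1}$ \emph{fill} $E$ if $R_d$ is spanned by $R_1F_1,\dots,R_1F_m$ and the monomials outside $E$. For $J\subseteq[r]$, let $E(J)$ be the set of monomials in $E$ supported on $J$, and put
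\[
\sigma(J):=\sum_{j\in J}j-\binom{|J|+1}2,\qquad \Theta(J):=|E(J)|+\sigma(J)-m|J|.
\]
The number $\sigma(J)$ counts the pairs $i<j$ with $i\notin J$ and $j\in J$. Hence $\sigma(J)\le|J|(r-|J|)$.

The next lemma is in the spirit of the theorem of Hochster and Laksov \cite{HL}, which is used in \cite{BDNS}. Stratifying an incidence variety by rank is their method; see also \cite{BDL}, and \cite{DM} for a similar count on Fano schemes. We refine the strata by Schubert cells in order to keep track of $E$.

\begin{lem}\label{lem:fill}
If $\Theta(J)\le0$ for all $J$ with $E(J)\neq\emptyset$, then general $F_1,\dots,F_m$ fill $E$.
\end{lem}

\begin{proof}
Let $\lambda$ be a nonzero linear function on $R_d$ that kills the monomials outside $E$, and let $A=\{u\in R_1\mid\lambda(uR_{d-1})=0\}$. For a unique $J\subseteq[r]$, the space $A$ has a basis
\[
x_i-\sum_{j\in J,\ j>i}c_{ij}x_j\qquad(i\notin J).
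\]
For fixed $J$, such spaces depend on $\sigma(J)$ parameters. Given $A$, the function $\lambda$ is determined by its values on the monomials supported on $J$, hence by its values on $E(J)$. So $E(J)\neq\emptyset$, and up to scaling the $\lambda$ belonging to $J$ form a set of dimension at most $\sigma(J)+|E(J)|-1<m|J|$.

For each such $\lambda$, the equations $\lambda(R_1F_i)=0$ impose $m|J|$ independent linear conditions on $(F_1,\dots,F_m)$. Hence a general tuple satisfies them for no $\lambda$.
\end{proof}

\begin{lem}\label{lem:small}
Let $d=3$, let $E$ be the set of squarefree monomials, and put
\[
F_1=x_1x_2+x_3x_4,\qquad F_2=x_1x_3+x_5(x_1+x_2+x_3+x_4).
\]
If $r=4$, then $F_1$ fills $E$. If $r=5$ and $\operatorname{char}K\neq2$, then $F_1,F_2$ fill $E$.
\end{lem}

\begin{proof}
The products $x_iF_1$ with $i\le4$ give the four squarefree cubics in $x_1,\dots,x_4$. For $r=5$, let $\lambda$ kill $R_1F_1$, $R_1F_2$ and the monomials outside $E$, and put $\lambda_{ij}=\lambda(x_ix_jx_5)$ for distinct $i,j\le4$. The products $x_iF_2$ give $\sum_{j\neq i}\lambda_{ij}=0$. These equations imply $\lambda_{12}=\lambda_{34}$, $\lambda_{13}=\lambda_{24}$ and $\lambda_{14}=\lambda_{23}$. The products $x_5F_1$ and $x_5F_2$ give $2\lambda_{12}=\lambda_{13}=0$. So $\lambda=0$.
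\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $B(r)\le nr$. Let $E$ consist of all monomials except the $x_i^{d-q}x_j^q$. By \eqref{star} these $r^2$ monomials are distinct, and in particular $m\geq0$. If $|J|=\rho\geq1$, then $|E(J)|=B(\rho)-\rho^2$. So $\Theta(J)\le0$ as soon as
\begin{equation}\label{eq:beta}
\beta(\rho):=B(\rho)/\rho-2\rho\ \le\ n-2r .
\end{equation}
This holds for $\rho=r$, and $\beta$ is convex because $B(\rho)/\rho=b(\rho+1)/d$.

For $d\geq4$ only $\rho\geq2$ matters. We have $\beta(3)-\beta(2)=(d^2-1)/6-2>0$, so \eqref{eq:beta} holds for $2\le\rho\le r$. For $d=3$ only $\rho\geq3$ matters. We have $\beta(3)=\beta(6)=-8/3$ and $\beta(4)=\beta(5)=-3$, so \eqref{eq:beta} fails only if $\rho=3$ and $(r,n)$ is $(4,5)$ or $(5,7)$. By Lemmas \ref{lem:fill} and \ref{lem:small}, some $F_1,\dots,F_m$ fill $E$, unless $(d,r,n)=(3,5,7)$ and $\operatorname{char}K=2$.

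Put $f_0=I_r+\sum_ix_{r+i}F_i$, and let $\iota\colon K^r\to K^n$ be the standard inclusion. For $A\in\GL_r$, the form $\psi(A)=\sum_i(\sum_jA_{ij}x_j^q)^{d'}$ is diagonal. Consider the morphism
\[
(f,\varphi,A)\mapsto\big(f,\ f\circ\varphi-\psi(A)\big)
\]
at the point $(f_0,\iota,\mathrm{id})$. Varying $A$ yields the tangent vectors $x_i^{d-q}x_j^q$, and varying $\varphi$ yields the spaces $R_1F_i$. So the morphism is smooth there, and its image contains a neighbourhood of $(f_0,0)$. It therefore contains $(f,0)$ for general $f$, and $Q_s(n)\geq r$.

It remains to show that $Q_s(7)<5$ for cubics in characteristic $2$. There the trilinear form $\omega_f(u,v,v')=\partial_u\partial_v\partial_{v'}f$ is alternating, and every alternating form arises in this way. It vanishes when $f$ is diagonal. So if $Q_s(f)\geq5$, then $\omega_f$ vanishes on a $5$-dimensional subspace. Give this subspace weight $-2$ and a complement weight $5$. The resulting one-parameter subgroup of $\SL_7$ sends $\omega_f$ to $0$ in the limit.

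On the other hand, alternating trilinear forms in seven variables have a classical $\SL_7$-invariant of degree $7$. Scaled to have coprime integer coefficients, it reduces to a nonzero invariant modulo $2$. This invariant does not vanish at $\omega_f$ for general $f$, so $Q_s(f)<5$.
\end{proof}

The exception mirrors the one for isotropic subspaces of alternating trilinear forms in seven variables, which appears in Tevelev's work \cite{Tev}.

\section{Generic symmetric border subrank}\label{sec:border}

\subsection{An upper bound on $\bQ(n)$}

We start from a version of the generalised Hilbert--Mumford criterion of \cite[Proposition 6]{BCDR}, proved in the same way.

\begin{lem}\label{lem:HM}
Suppose that $\bQ(f)\geq r$. Then there are a weight vector, a diagonal form $h$, and a restriction $g\in R_d$ of $f$ to an $r$-dimensional subspace, with the following properties. The monomials of $h$ have weight $\le0$, those of $g$ have weight $\geq0$, and $g$ and $h$ have the same part of weight zero.
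\end{lem}

\begin{proof}
By curve selection there is an $n\times r$ matrix $\varphi$ over $K((\tau))$ with $f\circ\varphi=I_r+O(\tau)$. It has rank $r$, as otherwise $I_r$ would be invariant under translation along a line. Its Smith normal form reads $\varphi=A\operatorname{diag}(\tau^{w_1},\dots,\tau^{w_r})A'$. Here $w_1\le\dots\le w_r$, the matrices $A,A'$ have entries in $K[[\tau]]$, $A(0)$ is injective, and $A'(0)$ is invertible. Put $g=f\circ A(0)$ and $h=I_r\circ A'(0)^{-1}$. The coefficients of a monomial $\mu$ satisfy
\[
\tau^{\wt\mu}\big(g_\mu+O(\tau)\big)=h_\mu+O(\tau),
\]
which gives all three properties.
\end{proof}

The inequality with index $a$ in \eqref{eq:main} comes from restricting $g$ further, to a subspace of codimension $a$.

\begin{prop}\label{prop:upper}
Assume that $d(d-1)\neq0$ in $K$. Let $0\le a\le r/2$, $k=r-a$ and $t=r-2a$. There is a $\GL_k$-stable constructible set $Z$ of forms in $k$ variables, with $\dim Z\le kt+\eps(t)$, such that every $f$ with $\bQ(f)\geq r$ restricts to an element of $Z$ on some $k$-dimensional subspace.
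\end{prop}

\begin{proof}
Take $g$, $h=\sum_i\ell_i^d$ and the weights from Lemma \ref{lem:HM}. Let $s$ be the number of positive weights, $c=r-2s$ and $C=[s+1,r-s]$. By Lemma \ref{lem:weights}, $C$ contains all indices of weight zero.

The restriction of $g$ to $\langle e_1,\dots,e_{r-s}\rangle$ involves only variables of weight zero, so it has type $c$ by Lemma \ref{lem:zero}. If $a\geq s$, we apply Lemma \ref{lem:type}(2) $a-s$ times and obtain a form of type $t$ in $k$ variables. These forms obey the required dimension bound by Lemma \ref{lem:type}(1). From now on let $a<s$, and put $T=[a+1,k]$.

\smallskip
\textbf{Step 1: making $g$ a cone.}
We claim that, after a change of coordinates preserving weights, the restriction of $g$ to $\langle e_1,\dots,e_k\rangle$ does not involve $x_1,\dots,x_a$.

Let $\omega=w_k>0$. By Lemma \ref{lem:weights}, $w_{a+1}\le-(d-1)\omega$. So a monomial of this restriction that contains some $x_i$ with $i\le a$ has the shape $x_i\mu$, where $w_i=-(d-1)\omega$ and all variables in $\mu$ have weight $\omega$. It has the same coefficient in $g$ and in $h$.

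Let $N$ be the span of the $e_i$ of weight $-(d-1)\omega$, and let $\alpha$ be the number of these with $i\le a$. We may assume $\alpha>0$. If $v$ is the number of weights $\le-(d-1)\omega$, then $\dim N=\alpha+v-a$. Let $P$ and $L_+$ be the spans of the $e_j$ of weight $\omega$ and of weight $>\omega$, and let $L=P\oplus L_+$. Then $\dim L_+\le a<\dim L$.

For a subspace $L'$, let $W(L')$ be the span of the $\partial_ih|_{L'}$. It is also the span of the $\ell_i^{d-1}|_{L'}$. Since $\partial_ih|_L=0$ for $i>v$, we have $\dim W(L)\le v$. Intersecting a subspace with a hyperplane $\{\ell_i=0\}$ not containing it lowers $\dim W$ by at least one. We do this $a$ times, starting from $L$. As the $\ell_i$ have no common nonzero root, the first $\dim L_+$ hyperplanes can be chosen to cut $L_+$ down to zero. We obtain $L'\subseteq L$ with
\[
\dim L'=\dim L-a,\qquad L'\cap L_+=0,\qquad \dim W(L')\le v-a .
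\]
The kernel $N'$ of the map $N\to W(L')$, $u\mapsto\partial_uh|_{L'}$, has dimension at least $\alpha$.

For $u\in N$, the form $\partial_uh|_L$ involves only variables of weight $\omega$. So for $u\in N'$ it vanishes on the projection $P'$ of $L'$ to $P$. Moreover, $\dim P'=\dim L-a$ is the number of $j\le k$ with $w_j=\omega$. Choosing bases of $N$ and $P$ that begin with bases of $N'$ and $P'$ proves the claim.

\smallskip
\textbf{Step 2: counting monomials.}
Let $\theta$ be the number of pairs $i<j$ in $T$ with $w_i=w_j>0$. Below, $\sum'$ denotes summation over $j=c+1,c+3,\dots,t-1$. Consider the monomials supported on $T$ but not on $C$. We claim that at most
\begin{equation}\label{eq:moncount}
\textstyle\sum'b(j)+(s-a)+\theta
\end{equation}
of them have weight $\geq0$.

We have $w_i+w_\bi\le0$ for all $i$, strictly so if $i\notin C$. Hence $\wt\mu+\wt\bar\mu<0$ for each of these monomials. Those with $\min\mu+\max\mu\neq r+1$ fall into mirror pairs, and each pair has at most one member of weight $\geq0$. Counting the members with $\min\mu+\max\mu>r+1$ by their largest index shows that there are $\sum'b(j)$ pairs.

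Now let $\min\mu=i\le s$, $\max\mu=\bi$ and $\wt\mu\geq0$. By Lemma \ref{lem:weights}, $\mu=x_ix_\bi^e\nu$, where $e\geq1$ and $\nu$ is a monomial in the variables $x_j$ with $j<\bi$ and $w_j=w_\bi$. There are at most $s-a$ such $\mu$ with $\deg\nu=0$, and at most $\theta$ with $\deg\nu=1$.

If $\deg\nu\geq2$, put $\mu'=x_i^{e+1}\nu$. It determines $\mu$ and satisfies $\min\mu'+\max\mu'<r+1$. Both $\mu'$ and its mirror have at least two factors of weight $\le-(d-1)w_\bi$ and no factor of weight $>w_\bi$. So both have negative weight. Thus these $\mu$ correspond to distinct pairs with no member of weight $\geq0$, and \eqref{eq:moncount} follows.

\smallskip
\textbf{Step 3: the dimension.}
Let $z\le c$ be the number of zero weights. Let $Y$ be the set of forms in the variables indexed by $T$ whose monomials have weight $\geq0$, and whose part in the $z$ variables of weight zero has type $c$. By Step 1, our restriction of $g$ lies in $Y$.

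The set $Y$ is stable under the parabolic subgroup of $\GL_t$ that replaces each variable by a combination of variables of at least the same weight. This subgroup has codimension at most $\binom t2-\binom z2-\theta$. By \eqref{eq:moncount} and Lemma \ref{lem:type}(1),
\[
\dim(\GL_t\cdot Y)\le{\textstyle\sum'b(j)}+(s-a)+\binom t2-\binom z2+zc+\eps(c).
\]
The right side is largest for $z=c$. Using $\binom t2-\binom c2+(s-a)=\frac12(t^2-c^2)=\sum'2j$, we get
\[
\dim(\GL_t\cdot Y)\le t^2+{\textstyle\sum'}\big(b(j)-2j\big)+\eps(c)\le t^2+\eps(t).
\]
Choosing the $a$-dimensional vertex in $K^k$ adds $at$ parameters, so $\dim(\GL_k\cdot Y)\le kt+\eps(t)$. Only finitely many sets $Y$ occur as the weights vary. We take for $Z$ the union of the sets $\GL_k\cdot Y$ and the set of forms of type $t$.
\end{proof}

\subsection{A lower bound on $\bQ(n)$}\label{sec:lower}

Write $r=2s+c$ with $s,c\geq1$. Put $C=[s+1,r-s]$ and $p=r+1-s=s+c+1$. We use the weights
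\[
w_\bi=d^{2(s-i)}\ \text{ and }\ w_i=-(d-1)w_\bi\quad(i\le s),\qquad w_j=0\quad(j\in C).
\]
Let $\mu$ be a monomial not supported on $C$, and let $i\le s$ be least such that $x_i$ or $x_\bi$ divides $\mu$. If $x_i$ divides $\mu$, then $\wt\mu\le0$, with equality only for $x_ix_\bi^{d-1}$. Otherwise $\wt\mu>0$. So the set of monomials of weight $\le0$ is
\[
M=\{\mu\mid\min\mu+\max\mu\le r+1\}\cup\{\mu\mid\mu\text{ is supported on }C\}.
\]
For any nonzero scalars $\alpha_0,\dots,\alpha_s$, the form
\begin{equation}\label{eq:h}
h=\sum_{i=1}^s\alpha_i\big((x_\bi+x_i)^d-x_\bi^d\big)+\alpha_0\sum_{j\in C}x_j^d
\end{equation}
is diagonal and lies in the span of $M$. Its part of weight zero is
\[
h_0=d\sum_{i=1}^s\alpha_ix_ix_\bi^{d-1}+\alpha_0\sum_{j\in C}x_j^d .
\]
Let $\pi$ be the projection of $R_d$ onto the span of $M$ along the other monomials.

\begin{lem}\label{lem:lift}
Suppose that $g\in R_d$ satisfies $\pi(g)=h_0$. Suppose also that, for some $F_1,\dots,F_m\in R_{d-1}$, the map $\pi$ is surjective on the degree $d$ part of the ideal $(\partial_1g,\dots,\partial_rg,F_1,\dots,F_m)$. Then $\bQ(n)\geq r$.
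\end{lem}

\begin{proof}
Let $f_0=g+\sum_ix_{r+i}F_i$. By hypothesis, the morphism $(f,\varphi)\mapsto(f,\pi(f\circ\varphi))$ is smooth at $(f_0,\iota)$. Smooth morphisms are open. So for general $f$, the map $\varphi\mapsto\pi(f\circ\varphi)$ takes the value $h_0$ at a point where it is smooth. By Hensel's lemma, the arc $\sum_{\mu\in M}\tau^{-\wt\mu}h_\mu\,\mu$ through $h_0$ lifts to a matrix $\varphi(\tau)$ over $K[[\tau]]$. The monomials outside $M$ have positive weight, so
\[
f\circ\varphi(\tau)\circ\operatorname{diag}(\tau^{w_1},\dots,\tau^{w_r})=h+O(\tau).\qedhere
\]
\end{proof}

To reach the exact threshold, we choose $g$ so that its derivatives contribute as much as possible.

\begin{lem}\label{lem:chain}
Assume that $d(d-1)\neq0$ in $K$, and that $c\geq2$ if $d=3$. Let $E$ be the set of monomials in $M$ that are divisible by none of
\[
x_2^{d-1},\ \dots,\ x_r^{d-1},\ x_sx_p^{d-2}.
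\]
If $d=3$ and $s\geq2$, also remove $x_sx_{p-2}x_{p-1}$ from $E$. If some $F_1,\dots,F_m$ fill $E$, then $\bQ(n)\geq r$.
\end{lem}

\begin{proof}
Put $(z_1,\dots,z_{2s})=(x_1,x_r,x_2,x_{r-1},\dots,x_s,x_p)$. Let $F=x_{p-2}x_{p-1}$ if $d=3$ and $s\geq2$, and $F=0$ otherwise. For nonzero $\lambda,\eta\in K$ consider
\[
g=\sum_{l=1}^{2s-1}\lambda^{-l}z_lz_{l+1}^{d-1}+\lambda^{1-2s}\eta\,x_pF+\lambda^{-2s}\sum_{j\in C}x_j^d .
\]
The projection $\pi$ kills $x_pF$ and the terms with $l$ even. So $\pi(g)=h_0$ for suitable $\alpha_i$.

After scaling by powers of $\lambda$, the partial derivatives of $g$ are polynomial in $\lambda$. At $\lambda=0$ they generate the ideal
\[
\big(x_2^{d-1},\ \dots,\ x_r^{d-1},\ (d-1)x_sx_p^{d-2}+\eta F\big).
\]
This ideal contains $x_sF$, since it contains $x_s^2$ whenever $F\neq0$.

Now list the products of these generators with the variables, the form $x_sF$, the products $x_jF_i$, and the monomials outside $M$. For $\eta=0$ the list spans $R_d$, because the $F_i$ fill $E$. Spanning is an open condition, so it also spans for some $\eta\neq0$. For this $\eta$ and general $\lambda$, Lemma \ref{lem:lift} applies.
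\end{proof}

With $k=r-a$, condition \eqref{eq:main} reads
\begin{equation}\label{eq:H}
H(k):=B(k)-k^2-\eps(2k-r)\ \le\ mk\qquad\text{for all }r/2\le k\le r.
\end{equation}
The following statement is proved in Section \ref{sec:comb}.

\begin{prop}\label{prop:comb}
Suppose that $d\geq4$, $r\geq3$ and $c\in\{1,2\}$, or that $d=3$, $r\geq7$ and $c\in\{3,4\}$. If \eqref{eq:H} holds, then general $F_1,\dots,F_m$ fill the set $E$ of Lemma \ref{lem:chain}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\bQ(n)\geq r$, then Proposition \ref{prop:upper} and Lemma \ref{lem:count} give
\[
B(k)-\eps(t)\le k(n-k+t)=k(n-a),
\]
which is \eqref{eq:main}.

Conversely, assume \eqref{eq:main}. If $r\le2$, or if $d=3$ and $r\le4$, then $\eps(r)=0$, so $B(r)\le nr$. If $d=3$ and $r=5$, then $5n\geq33$, so again $B(r)=35\le nr$. Since $\operatorname{char}K\neq2$, Theorem \ref{thm:A} settles these cases.

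If $d=3$ and $r=6$, then $6n\geq51$, so $m\geq3$. Take $s=1$ and $c=4$. Then $E$ consists of the monomials in $x_1,\dots,x_5$ divisible by none of $x_2^2,\dots,x_5^2$. It is filled by $x_1^2$ and the two quadrics of Lemma \ref{lem:small}, so Lemma \ref{lem:chain} applies.

In all other cases, choose $c\equiv r\pmod 2$ as in Proposition \ref{prop:comb} and apply Lemma \ref{lem:chain}.
\end{proof}

\section{An exchange argument}\label{sec:comb}

In this section we prove Proposition \ref{prop:comb} by verifying the hypothesis of Lemma \ref{lem:fill}. For long initial segments $J$, that hypothesis is precisely \eqref{eq:H}. The other sets are handled by adding and deleting elements.

\subsection{Preliminaries}

We first show that
\begin{equation}\label{eq:initial}
|E([k])|=H(k),\quad\text{and hence}\quad\Theta([k])\le0,\qquad\text{for }p\le k\le r.
\end{equation}
Our choice of $c$ ensures that $\eps(c)=0$, and that $\delta(j)=b(j)-2j$ for $j>c$.

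There are $B(k)-k^2+k$ monomials supported on $[k]$ and divisible by none of $x_2^{d-1},\dots,x_k^{d-1}$. Those outside $M$ have largest index $v\in[p,k]$ and are supported on $[r+2-v,v]$. This interval has $j=2v-r-1$ elements, so for given $v$ there are $b(j)-(2j-1)=\delta(j)+1$ of them. This leaves $H(k)+p-1$ monomials in $M$.

Exactly $p-1$ of these are missing from $E$. For $d\geq4$ they are the $x_lx_sx_p^{d-2}$ with $l<p$. For $d=3$, where $s\geq2$, they are the $x_lx_sx_p$ with $s\neq l<p$, together with $x_sx_{p-2}x_{p-1}$. This proves \eqref{eq:initial}.

Next, let $J$ be a set of size $\rho$ with $\Theta(J\cup\{i\})<\Theta(J)$ for all $i\notin J$, and $\Theta(J\setminus\{j\})\le\Theta(J)$ for all $j\in J$. For $l\in[r]$, let $D(l)$ be the number of monomials in $E(J\cup\{l\})$ divisible by $x_l$. The two conditions say that $D(i)\le m+\rho-i$ and $D(j)\geq m+\rho-j$. Hence
\begin{equation}\label{eq:exchange}
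D(j)\geq m+\rho-r\quad\text{and}\quad D(i)-D(j)\le j-i\qquad(i\notin J,\ j\in J).
\end{equation}
For $i<j$ we compare $D(i)$ and $D(j)$ by substituting $x_i$ for $x_j$. This is injective on the monomials counted by $D(j)$. Call such a monomial \emph{lost} if its image is not in $E$. Call a monomial counted by $D(i)$ \emph{new} if it is not an image. Then $D(i)-D(j)$ is the number of new monomials minus the number of lost ones.

\subsection{The case where $d\geq4$}

Counting the monomials of $E$ divisible by $x_1$ gives
\[
mr\geq|E|\geq b(r)-2(r-1)\geq r^2-2r+2 .
\]
So $m\geq r-1$, and $\Theta(J)\le0$ whenever $E(J)=\emptyset$. Suppose that the maximum of $\Theta$ is positive, and let $J$ be a largest set attaining it. Then \eqref{eq:exchange} holds.

Suppose first that there is a $j\in J$ with $j\geq2$ and $i:=j-1\notin J$. Since $E(\{j\})=\emptyset$, we have $\rho\geq2$, so $D(j)\geq1$. Take a monomial counted by $D(j)$. Its least index other than $j$ belongs to
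\[
\Gamma:=\{l\in J\setminus\{j\}\mid x_lx_j^{d-1}\in M\},
\]
so $\Gamma\neq\emptyset$. For $l\in\Gamma$, the three monomials $x_ix_jx_lx_u^{d-3}$ with $u\in\{i,j,l\}$ lie in $M$ and have all exponents $\le d-2$. At most one of them is divisible by $x_p^{d-2}$. So at least two are new.

A monomial is lost only if its image is divisible by $x_sx_p^{d-2}$, and this forces $i\in\{s,p\}$. The monomial is then $x_lx_{s+1}x_p^{d-2}$ or $x_lx_sx_{p+1}^{d-2}$, respectively. It lies in $M$ and does not involve $x_i$, so $l<s$. Such an $l$ lies in $\Gamma$, and all three of its monomials are new, because $\{i,j,l\}$ does not contain both $s$ and $p$. Hence $D(i)-D(j)\geq2|\Gamma|\geq2$, contradicting \eqref{eq:exchange}.

Thus $J=[k]$, and $1\le k<p$ by \eqref{eq:initial}. Now \eqref{eq:exchange} gives $D(k+1)<D(k)$. For $l<p$ we have $|E([l])|=B(l)-l^2+l$. If $k+1<p$, it follows that
\[
D(k+1)-D(k)=b(k+1)-b(k)-2\geq0 .
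\]
If $k+1=p$, then by \eqref{eq:initial}
\[
D(p)-D(p-1)=\binom{p+d-3}{d-2}-p-2-\delta(c+1).
\]
This is nondecreasing in $p\geq c+2$. At $p=c+2$ it equals $\binom d2-d-1$ for $c=1$, and $\binom{d+1}3-\binom{d+1}2$ for $c=2$. Both are nonnegative. This contradiction proves Proposition \ref{prop:comb} for $d\geq4$.

\subsection{The case where $d=3$}

Here $s\geq2$, $6\le p\le r-1$ and $H(k)=\binom k3-\eps(2k-r)$. The values of $\eps$ at $5,6,7,8$ are $2,5,11,19$.

We have $\binom r3-\eps(r)>r(r-4)$ for all $r\geq7$. Indeed, this holds for $r=7,8$. In passing from $r-2$ to $r\geq9$, the left side grows by $(r^2-3r+4)/2$, and the right side by the smaller amount $4r-12$. So \eqref{eq:H} gives
\begin{equation}\label{eq:m}
m\geq r-3\geq p-2 .
\end{equation}

Lemma \ref{lem:fill} may be applied with any ordering of the variables. We renumber them by moving $x_s$ to position $p-1$, and $x_{s+1},\dots,x_{p-1}$ down by one. This does not affect \eqref{eq:initial}. Identify squarefree monomials with triples of indices. Then $E$ consists of
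\begin{itemize}
\item the monomials $x_1^2x_l$ with $l\in[r]$;
\item the \emph{outer} triples, which have $\min<s$ and $\min+\max\le r+1$, and do not contain both $p-1$ and $p$;
\item the \emph{inner} triples, which are all triples in $[s,p-1]$ except $\{p-3,p-2,p-1\}$.
\end{itemize}
A triple that is entrywise at most a triple of $E$ lies in $E$, unless it contains both $p-1$ and $p$. In particular, a monomial can be lost only if $i$ is one of $p-1,p$ and the other one lies in $J$.

\begin{lem}\label{lem:special}
Let $\rho=|J|$. Then $\Theta(J)\le0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $1\in J$, and every triple in $E(J)$ contains $1$.
\item[(b)] $1,2\in J$, every triple in $E(J)$ contains $1$ or $2$, and $\rho\le r-2$.
\item[(c)] $J=[\rho-1]\cup\{j\}$ with $3\le\rho\le p-1$ and $\rho\le j\le p+1$.
\item[(d)] $J=[p+1]\setminus\{i\}$ with $i\in\{p-1,p\}$.
\end{enumerate}
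\end{lem}

\begin{proof}
In case (a), \eqref{eq:m} gives
\[
\Theta(J)\le\rho+\tbinom{\rho-1}2+(\rho-1)(r-\rho)-(r-3)\rho=1-r+\tfrac12\rho(7-\rho)\le7-r\le0 .
\]
In case (b) it gives
\[
\Theta(J)\le\rho+(\rho-2)^2+(\rho-2)(r-\rho)-(r-3)\rho=2(\rho-r+2)\le0 .
\]

In case (c) we have $\Theta(J)\le\binom\rho3+p+1-m\rho$. This bound is convex in $\rho$, so we check the endpoints. By \eqref{eq:m} it is nonpositive for $\rho=3$, and also for $\rho=p-1$ if $p\in\{6,7\}$. For $p\geq8$ we use $mp\geq H(p)\geq\binom p3-5$, which gives
\[
m(p-1)\geq\tbinom{p-1}3+\tfrac13(p-1)(p-2)-5\geq\tbinom{p-1}3+p+1 .
\]

In case (d) with $i=p$, exactly $\binom{c+1}2+1$ triples in $J$ are missing from $E$, and $\sigma(J)=1$. With $i=p-1$, exactly $c^2$ are missing, and $\sigma(J)=2$. In both cases
\[
\Theta(J)\le\tbinom p3+p-\tbinom{c+1}2-mp .
\]
Since $m(p+1)\geq H(p+1)=\binom{p+1}3-\eps(c+4)$, it suffices that
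\[
\tfrac13p(p-4)+\tbinom{c+1}2\geq\tfrac p{p+1}\,\eps(c+4).
\]
For the least value $p=c+3$, this reads $10\geq66/7$ if $c=3$, and $17\geq133/8$ if $c=4$. For larger $p$, the left side exceeds $\eps(c+4)$.
\end{proof}

If $|J|\le3$ and $E(J)\neq\emptyset$, then $\Theta(J)\le0$. For $1\in J$ this is (a). Otherwise $J$ is a triple of $E$, so $J\neq\{r-2,r-1,r\}$ and $1+\sigma(J)\le3(r-3)\le3m$.

Suppose that the maximum of $\Theta$ over sets of size at least $3$ is positive, and let $J$ be a largest set attaining it. Then $\rho\geq4$. So \eqref{eq:exchange} holds, and $D(j)\geq1$ for all $j\in J$.

\smallskip
\textbf{Step 1: $[p]\setminus J$ is neither $\{p-1\}$ nor $\{p\}$.}
Suppose that $[p]\setminus J=\{i\}$, where $\{i,i'\}=\{p-1,p\}$. By (c) and (d), $J$ contains some $j\geq p+2$. The lost triples are the $\{l,i',j\}$ with $l\le r+1-j$. They are matched by the new triples $\{l,i,j\}$.

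The $c(j-p-1)$ triples $\{l,l',i\}$ with $r+1-j<l<s\le l'\le p-2$ are new as well. If $i=p-1$, so are $\{s,s+1,i\}$ and $\{s,s+2,i\}$. As $c\geq3$ and $j-p\geq2$, we get $D(i)-D(j)>j-i$ in both cases. This contradicts \eqref{eq:exchange}.

\smallskip
\textbf{Step 2: the first gap.}
By (c) and \eqref{eq:initial}, $J$ is not an initial segment. Let $j\geq2$ be the least element of $J$ with $j-1\notin J$. Then $J\cap[j-1]=[u]$ for some $0\le u\le j-2$. In each of the following cases we reach a contradiction.

\emph{Case $u\le1$.} Take $i=j-1$. The set $E(J)$ contains a triple $l_0<l<l'$ with $l_0\geq j$. For $u=1$ this follows from (a), and for $u=0$ from $D(j)\geq1$. In particular $j<p-1$, so nothing is lost. The triples $\{i,j,l\}$ and $\{i,j,l'\}$ are new, contradicting \eqref{eq:exchange}.

\emph{Case $u\geq2$ and $j\notin\{p,r\}$.} Take $i=j-1\neq p-1$. If $i=p$, then $p-1\notin J$ by Step 1, so nothing is lost. The triple $\{1,i,j\}$ is outer. The triple $\{2,i,j\}$ is outer if $s\geq3$, and inner if $s=2$. Both are new, contradicting \eqref{eq:exchange}.

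\emph{Case $u\geq2$ and $j=r$.} Now $J=[u]\cup\{r\}$ with $u\geq3$. If $s=2$, then $r=p+1$, and $J$ is excluded by (c) and (d). If $s\geq3$, take $i=r-1>p$. Nothing is lost, and $\{1,i,r\}$ and $\{2,3,i\}$ are new, contradicting \eqref{eq:exchange}.

\emph{Case $u\geq2$ and $j=p$.} By Step 1 we have $u\le p-3$. Take $i=p-2$, so that nothing is lost. Since $\rho\le r-2$, by (b) some triple in $E(J)$ avoids $1$ and $2$. If it is outer, then $u\geq3$ and $s\geq4$, and the three triples $\{l,i,p\}$ with $l\le3$ are new. If it is inner, then it lies in $[s,u]$, and adding $i$ to its three pairs gives three new triples. So $D(i)-D(j)\geq3$, contradicting \eqref{eq:exchange}.

\smallskip
Thus Lemma \ref{lem:fill} applies, and Proposition \ref{prop:comb} is proved. \qed

\section{The border subrank in arbitrary characteristic}\label{sec:asymp}

In this section we assume only \eqref{star}. Lemma \ref{lem:weights} may then provide only the factor $2$ in place of $d-1$. We show that this suffices at the value of $k$ that matters.

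The function defining $\gamma_d$ has positive derivative at $1/2$ and negative derivative at $1$. So it attains its maximum at an interior critical point $\kappa_0$. In terms of $\xi=\kappa_0/(2\kappa_0-1)>1$, the critical point equation is
\[
(d-1)\xi^d-d\xi+\tfrac12=0 .
\]
The left side increases for $\xi\geq1$. It is nonnegative at $(d/(d-1))^{1/d}$, because $(1+\frac1{2d})^d\geq\frac32\geq\frac d{d-1}$. Hence $\xi^d\le d/(d-1)$. Put $k=\lceil\kappa_0r\rceil$, $a=r-k$ and $t=2k-r$. Then $k/t\le\xi$, so
\begin{equation}\label{eq:xi}
(k/t)^d-1\le\frac1{d-1}.
\end{equation}

\begin{lem}\label{lem:half}
Suppose that the weights satisfy the inequalities of Lemma \ref{lem:weights}. Then at most $t^d/2$ tuples in $[k]^d$ have positive total weight.
\end{lem}

\begin{proof}
Let $T=[a+1,k]$. For $i\in T$ with $i\le\bi$, put $\omega_i=\omega_\bi=\max\{w_\bi,0\}$. Let $\omega=\omega_k$ be the largest of these numbers. For such $i$, replace $w_i$ by $-2\omega_i$ and $w_\bi$ by $\omega_i$. Replace $w_1,\dots,w_a$ by $-2\omega$. Since $d'\geq3$, no weight decreases, so it suffices to treat the new weights.

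For $y\in T^d$, let $S=\sum_j\omega_{y_j}$, and let $S_+$ be the part of this sum coming from entries $y_j>(r+1)/2$. The weight of $y$ is $3S_+-2S$. So $y$ is positive if and only if $S_+>2S/3$, and its mirror is positive if and only if $S_+<S/3$. Call $y$ \emph{neutral} if neither holds. If $T^d$ contains $N_+$ positive and $N_0$ neutral tuples, then $t^d=2N_++N_0$.

Let $Y$ be the set of $y\in T^d$ whose first $d-1$ entries have total weight $>2\omega$. Such a $y$ is positive and has $S_+>2\omega$. Order its positions by decreasing $\omega_{y_j}$, breaking ties by position. We claim that mirroring the entries in the first $l$ positions gives a neutral tuple, for some $l\in[d-1]$.

If all $\omega_{y_j}\le S/3$, this holds because $S_+$ moves from above $2S/3$ to below $S/3$ in steps of size at most $S/3$. Otherwise, the largest $\omega_{y_j}$ exceeds $S/3$ and therefore contributes to $S_+$. Mirroring that entry leaves $S/3<\omega<S_+<2S/3$, so $l=1$ works.

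The tuple $y$ is determined by $l$ and by the unordered pair consisting of the neutral tuple and its mirror. Indeed, undoing the operation on this pair gives $y$ and its mirror, and only $y$ is positive. The two members of the pair are distinct, as $S>0$. Hence $|Y|\le(d-1)N_0/2$.

Finally, consider the positive tuples in $[k]^d$ whose entries from $[a]$ occupy a given set of $j\geq1$ positions. The other $d-j$ entries have total weight $>2j\omega$. Appending any $j$ elements of $T$ to them gives an element of $Y$. So there are at most $(a/t)^j|Y|$ such tuples. Summing over the sets of positions and using \eqref{eq:xi}, we find that the number of positive tuples in $[k]^d$ is at most
\[
N_++\big((k/t)^d-1\big)|Y|\le N_++N_0/2=t^d/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\bQ(n)\geq r$. For general $f$ take $g$ as in Lemma \ref{lem:HM}, and restrict it to $\langle e_1,\dots,e_k\rangle$. Its part of weight zero comes from a diagonal form, so it depends on at most $r^2$ parameters. By Lemma \ref{lem:half}, at most $t^d/(2\,d!)+O(r^{d-1})$ monomials supported on $[k]$ have positive weight. The signs of the weights of the monomials show only finitely many patterns, and acting with $\GL_k$ adds at most $k^2$ dimensions. Since $d\geq3$, Lemma \ref{lem:count} gives $nk\geq(k^d-t^d/2)/d!-O(r^{d-1})$. Thus
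\[
n\geq\gamma_d\,r^{d-1}/d!-O(r^{d-2}).
\]

Conversely, take $M$ as in Section \ref{sec:lower}, with $c\in\{1,2\}$. Lowering indices preserves $M$. So for $|J|=\rho$ we have
\[
|M(J)|\le|M([\rho])|=B(\rho)-\sum_{v=p}^\rho b(2v-r-1)\le\rho\,\big(\gamma_d\,r^{d-1}/d!+O(r^{d-2})\big).
\]
Here we used that the sum is empty for $\rho\le r/2$, and equals $(2\rho-r)^d/(2\,d!)+O(r^{d-1})$ otherwise. Also $\sigma(J)\le\rho r$. By Lemma \ref{lem:fill}, general $F_1,\dots,F_m$ fill $M$ once $n\geq\gamma_d\,r^{d-1}/d!+C_dr^{d-2}$, for a suitable constant $C_d$. Lemma \ref{lem:lift}, with $g=h_0$, then gives $\bQ(n)\geq r$. The two estimates together prove the theorem.
\end{proof}

\begin{thebibliography}{BDNS}

\bibitem[BCDR]{BCDR} B.~Biaggi, C.-Y.~Chang, J.~Draisma and F.~Rupniewski, \emph{Border subrank via a generalised Hilbert--Mumford criterion}, arXiv:2402.10674.

\bibitem[BDL]{BDL} M.~Boij, E.~Dannetun and S.~Lundqvist, \emph{Independence of generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.

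\bibitem[BDNS]{BDNS} B.~Biaggi, J.~Draisma, K.~de Nooij and I.~van Santen, \emph{Symmetric subrank and its border analogue}, arXiv:2604.12801.

\bibitem[CFTZ]{CFTZ} M.~Christandl, O.~Fawzi, H.~Ta and J.~Zuiddam, \emph{Symmetric subrank of tensors and applications}, arXiv:2104.01130.

\bibitem[DM]{DM} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[DMZ]{DMZ} H.~Derksen, V.~Makam and J.~Zuiddam, \emph{Subrank and optimal reduction of scalar multiplications to generic tensors}, arXiv:2205.15168.

\bibitem[HL]{HL} M.~Hochster and D.~Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987), 227--239.

\bibitem[PSS]{PSS} P.~Pielasa, M.~\v{S}afr\'anek and A.~Shatsila, \emph{Exact values of generic subrank}, arXiv:2408.07550.

\bibitem[Tev]{Tev} E.~A.~Tevelev, \emph{Isotropic subspaces of polylinear forms}, Math. Notes \textbf{69} (2001), 845--852.

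\end{thebibliography}

\end{document}
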